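\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Euclidean Ideals Are Almost Norm-Euclidean}
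\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field with infinitely many units, and let the class of $C$ generate its class group. Graves showed that $C$ is a Euclidean ideal if a certain set of primes grows quickly. By a theorem of Lenstra and the recent proof of the extended Riemann hypothesis, this condition can be dropped. We use the same input to strengthen the conclusion: $C$ has an integer-valued Euclidean algorithm $\psi\geq\Nm$ that stays close to the norm. It equals the norm at almost all primes and at a positive proportion of all ideals. Outside a set of arbitrarily small density it is, up to a bounded error, the norm times a factor that depends on finitely many primes. In particular $\psi/\Nm$ has a limiting distribution. We also bound $\psi$ at every ideal, by $\Nm^{2+o(1)}$ at primes and by a fixed power of the norm at squarefree ideals.
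\end{abstract}

\section{Introduction}

A ring of integers can be Euclidean without being Euclidean for the norm, and the same is true of Lenstra's Euclidean ideals. A Euclidean algorithm for a fractional ideal $C$ is a function on ideals that can be made to decrease at each division with quotient in $C$ (see Definition \ref{def:euclid}). One can exist only if $[C]$ generates the class group. Extending Weinberger's work \cite{Weinberger} on class number one, Lenstra proved a conditional converse.

\begin{theorem}[Lenstra \cite{Lenstra}]\label{thm:lenstra}
Assume the Riemann hypothesis for Dedekind zeta functions. If $K$ is a number field with infinitely many units and $[C]$ generates $\Cl_K$, then $C$ is a Euclidean ideal.
\end{theorem}

Let $B_1$ be the set of primes $\p$ in the class $[C]$ for which $\OK^\times\to(\OK/\p)^\times$ is onto. Graves, building on Harper \cite{Harper}, traded the Riemann hypothesis for a condition on $B_1$.

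\begin{theorem}[Graves \cite{Graves}]\label{thm:graves}
Let $K$ have infinitely many units and let $[C]$ generate $\Cl_K$. If $B_1$ has $\gg x/\log^2x$ members of norm at most $x$, then $C$ is a Euclidean ideal.
\end{theorem}

This criterion was applied to certain abelian fields of unit rank at least four by Graves and Murty \cite{GM}, and at least three by Deshouillers, Gun and Sivaraman \cite{DGS}. Grobner \cite{Grobner} used zero-free half-planes to treat all totally real abelian fields of class number one. Since then the Riemann hypothesis has been proved, first for Dirichlet $L$-functions (see \cite{Banks} for an account) and then in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{ERH}}]\label{thm:erh}
All zeros of a Dedekind zeta function in the strip $0<\Re s<1$ have real part $1/2$.
\end{theorem}

We take Theorem \ref{thm:erh} as known. Its proof is very recent, and a reader who prefers not to rely on it may read our results as having the same hypothesis as Theorem \ref{thm:lenstra}.

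Theorems \ref{thm:lenstra} and \ref{thm:erh} settle the existence of an algorithm. The algorithms of Lenstra and Graves, however, essentially count prime factors, and they place no bound on the norms of the remainders. Such a bound comes from an algorithm with $\psi\geq\Nm$, since then every remainder in a chain of divisions that starts from $\fa$ has norm less than $\psi(\fa)$. The ideal $C$ is norm-Euclidean exactly when one can take $\psi=\Nm$. We show that one can always come close to this.

Write $\Omega(\fa)$ for the number of prime factors of a non-zero integral ideal $\fa$, with multiplicity. Write $\fa_y$ for the largest divisor of $\fa$ whose prime factors have norm at most $y$.

\begin{theorem}\label{thm:main}
Let $K$ be a number field with infinitely many units and let $[C]$ generate $\Cl_K$. Then $C$ has an integer-valued Euclidean algorithm $\psi$ with the following properties.
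\begin{enumerate}[(a)]
\item There is a constant $c=c(K)$ such that, for every ideal $\fa$,
$$\Nm(\fa)\leq\psi(\fa)\leq\Nm(\fa)^2\,(\log 3\Nm\fa)^{c\,\Omega(\fa)}.$$
\item There is a function $\rho\geq1$ on ideals such that, for every $\epsilon>0$, there is a $Z$ for which
$$\psi(\fa)=\rho(\fa_Z)\Nm(\fa)+O_\epsilon(1)$$
outside a set of ideals of upper density at most $\epsilon$.
\item We have $\psi(\fa)=\Nm(\fa)$ on a set of ideals of positive lower density, and $\psi(\p)=\Nm(\p)$ for all but $O(x\log\log x/\log^2x)$ primes of norm at most $x$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor:main}
The ratio $\psi/\Nm$ has a limiting distribution, and there is a $\kappa>0$ such that
$$|\{\fa:\psi(\fa)\leq x\}|\sim\kappa x.$$
Moreover $\psi(\p)\leq\Nm(\p)^{2+o(1)}$ for primes, $\psi(\fa)\leq\Nm(\fa)^{O(1)}$ for squarefree ideals, and $\psi(\fa)\leq\Nm(\fa)^{O(\log\log3\Nm\fa)}$ for all ideals.
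\end{coro}

The closest earlier results concern Lenstra's weighted norms, in which the norm is multiplied by a factor that depends on the valuation at a chosen prime \cite{CL}. These have been shown to be Euclidean in individual fields, such as $\Q(\sqrt{69})$ by Clark \cite{Clark} and $\Q(\sqrt{14})$ by Cardon \cite{Cardon}. Part (b) is a statistical statement of the same kind that holds for every $K$ and $C$ as above. We do not claim that $\rho$ is multiplicative.

The exceptional sets in (b) and (c) cannot be removed. In $\Z[\sqrt{14}]$, every algorithm $\psi\geq\Nm$ exceeds any given multiple of the norm on a set of positive lower density, and satisfies $\psi((2^k))\geq5^k$ while $\Nm(2^k)=4^k$ (Proposition \ref{prop:lower}). The strongest kind of bound that could hold at all ideals is therefore a fixed power of the norm. We obtain this for squarefree ideals. For ideals with highly repeated prime factors we fall short of it by the factor $\log\log3\Nm\fa$ in the exponent.

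The usual argument divides by $\fb$ by choosing a prime remainder in a ray class modulo $\fb$. This may raise the norm to a power, and the losses compound from one division to the next. We instead use remainders with three prime factors, chosen so that they add very few ray classes to any later modulus. Prime remainders, which we obtain from Graves's large sieve argument, are used only when the number of ray classes is already small.

\section{Euclidean Ideals}

\textbf{Notation:} We fix $K$ and $C$ as in Theorem \ref{thm:main} and write $h$ for the class number. Constants depend only on $K$ unless we indicate otherwise. Gothic letters are non-zero integral ideals, and $\p,\q$ are primes. Densities are taken with ideals ordered by norm. We write $\Lambda$ for the von Mangoldt function and $\varphi$ for Euler's function, of an integer or of an ideal.

Lenstra's algorithms are functions of the fractional ideals $\fa^{-1}\supseteq\OK$. We regard them as functions of $\fa$.

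\begin{defi}[\cite{Lenstra}]\label{def:euclid}
A map $\psi$ from ideals to a well-ordered set is a \emph{Euclidean algorithm for $C$} if, for every $\fa$ and every $x\in\fa^{-1}C\setminus C$, some $y\in C$ satisfies
$$\psi\big((x+y)\fa C^{-1}\big)<\psi(\fa).$$
\end{defi}

Our algorithm comes from Motzkin's construction \cite{Motzkin}, in the form given to it in \cite{Graves}, with one extra condition on the norm.

\begin{defi}[A Motzkin-type construction with bounded norms]\label{def:motzkin}
Put $M_0=\emptyset$. For $n\geq1$, let $M_n$ consist of the ideals $\fa$ with $\Nm\fa\leq n$ such that every $x\in\fa^{-1}C\setminus C$ admits a $y\in C$ with $(x+y)\fa C^{-1}\in M_{n-1}$. Let $\psi(\fa)$ be the least $n$ with $\fa\in M_n$, or $\infty$ if there is none.
\end{defi}

From now on $\psi$ is this function. By induction the sets $M_n$ increase. If $\psi$ is finite everywhere, it is a Euclidean algorithm for $C$ with $\psi\geq\Nm$. It is the smallest one with integer values, since any other such $\psi'$ satisfies $\{\psi'\leq n\}\subseteq M_n$, again by induction.

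\subsection{The division game}

Consider a game whose positions are ideals. At a position $\fa\neq\OK$ an opponent names $x\in\fa^{-1}C\setminus C$, we reply with $y\in C$, and the new position is $(x+y)\fa C^{-1}$. A strategy, which may depend on the earlier moves, is \emph{winning} if every play reaches $\OK$.

\begin{defi}
Let $\Psi(\fa)$ be the least integer $X$ for which some winning strategy from $\fa$ keeps all positions, including the first, of norm at most $X$. Put $\Psi(\fa)=\infty$ if there is no such $X$. Let $\rho(\fa)=\Psi(\fa)/\Nm\fa$.

Put $W_0(X)=\emptyset$, and let $W_k(X)$ consist of the ideals of norm at most $X$ at which every move has a reply leading into $W_{k-1}(X)$.
\end{defi}

\begin{lemm}\label{lem:game}
There is a constant $c_1$ for which the following hold.
\begin{enumerate}[(a)]
\item If $X=\Psi(\fa)$ is finite, then $\fa\in W_k(X)$ for some $k\leq(c_1-1)X$.
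\item $\Psi(\fa)\leq\psi(\fa)\leq c_1\Psi(\fa)$.
\item $\rho(\fa)\leq\rho(\fa\fe)$ for every $\fe$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $c_1$ so that at most $(c_1-1)X$ ideals have norm at most $X$. The sets $W_k(X)$ increase, so they stabilize at some set $W$ within that many steps, and $\OK\in W$. At a position of norm at most $X$ outside $W$, the opponent has a move with no reply leading into $W$. If $\fa\notin W$, such moves give an infinite play against any strategy that keeps norms at most $X$. This proves (a).

By induction $W_k(X)\subseteq M_{X+k}$, which gives the upper bound in (b). For the lower bound, from $\fa\in M_n$ we can reply into $M_{n-1}$, then $M_{n-2}$, and so on.

A move that is legal at $\fa'$ is legal at $\fa'\fe$, and a reply that takes $\fa'$ to $\fa''$ takes $\fa'\fe$ to $\fa''\fe$. So a winning strategy from $\fa\fe$ gives one from $\fa$ with all norms divided by $\Nm\fe$. This is (c).
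\end{proof}

Given a move $x$ at $\fa$, write $xC^{-1}=\fr_0\fb^{-1}$ with $\fr_0$ and $\fb$ coprime. Then $\fb\mid\fa$ and $\fb\neq\OK$. We call $\fb$ the \emph{modulus} of the move. The \emph{class} of the move is the ray class $\cR$ of $\fr_0$ modulo $\fb$, with no conditions at the real places. It lies in the ideal class $[\fb][C]^{-1}$. The next lemma is the link with ray classes that is used in \cite{Graves}.

\begin{lemm}\label{lem:ray}
For every integral ideal $\fr\in\cR$, some reply leads to the position $\fa\fb^{-1}\fr$.
\end{lemm}

\begin{proof}
Write $\fr=\alpha\fr_0$, where $v_\p(\alpha-1)\geq v_\p(\fb)$ for all $\p\mid\fb$, and put $y=(\alpha-1)x$. If $\p\mid\fb$, then $v_\p(y)\geq v_\p(\fb)+v_\p(x)=v_\p(C)$. If $\p\nmid\fb$, then $x$ and $\alpha x$ both have valuation at least $v_\p(C)$. So $y\in C$, and $(x+y)C^{-1}=\fr\fb^{-1}$.
\end{proof}

We call this \emph{replying with $\fr$}. We think of a position as a list of primes with repetitions, and call the entries \emph{tokens}. A move removes tokens with product $\fb$, and our reply adds the prime factors of $\fr$ as new tokens. When a prime occurs several times, it does not matter which copies are removed.

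\begin{prop}\label{prop:lower}
Suppose that $x\in K$ and $\mu>1$ satisfy $|\Nm(x+y)|\geq\mu\Nm C$ for all $y\in C$, and let $\fb$ be the denominator of $xC^{-1}$. If $\psi'\geq\Nm$ is any real-valued Euclidean algorithm for $C$, then $\psi'(\fa)\geq\mu^k\Nm\fa$ whenever $\fb^k\mid\fa$.
\end{prop}

\begin{proof}
For $k\geq1$ the move $x$ is legal at $\fa$. Every reply leads to a multiple of $\fb^{k-1}$ of norm at least $\mu\Nm\fa$, and some reply lowers $\psi'$. Now use induction on $k$.
\end{proof}

For $C=\Z[\sqrt{14}]$ we can take $x=(1+\sqrt{14})/2$, $\fb=(2)$ and $\mu=5/4$. Indeed, for odd $a$ and $b$ the integer $a^2-14b^2$ is $3$ modulo $8$, and it is not $3$ because $3$ is not a square modulo $7$.

\subsection{Properties of the unit index}

\begin{defi}
Let $f(\fb)$ be the order of the image of $\OK^\times$ in $(\OK/\fb)^\times$, and put $i(\fb)=\varphi(\fb)/f(\fb)$. Let $i^*(\fd)$ be the maximum of $i(\fb_1)\cdots i(\fb_t)$ over all factorizations $\fd=\fb_1\cdots\fb_t$.
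\end{defi}

There are $h\,i(\fb)$ ray classes modulo $\fb$.

\begin{lemm}\label{lem:index}
Let $\fd$ and $\fe$ be ideals and $\q$ a prime.
\begin{enumerate}[(a)]
\item $i(\fd\fe)\leq i(\fd)\Nm\fe$ and $i^*(\fd)\leq i^*(\fd\fe)\leq i^*(\fd)\Nm\fe$.
\item If $\q\nmid\fd$, then $i(\fd\q)\leq i(\fd)\,i(\q)\gcd(\Nm\q-1,\varphi(\fd))$. If $\q\mid\fd$, the same holds with an extra factor $2$ on the right.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $f(\fd)\mid f(\fd\fe)$ and $\varphi(\fd\fe)\leq\varphi(\fd)\Nm\fe$, which gives the first inequality. In any factorization $\fd\fe=\prod\fb_j$ we can write $\fb_j=\fd_j\fe_j$ with $\prod\fd_j=\fd$, and this gives the upper bound for $i^*(\fd\fe)$. The lower bound holds because $i(\fe)\geq1$.

The number $f(\fd\q)$ is a common multiple of $f(\fd)$ and $f(\q)$, which proves (b) when $\q\nmid\fd$. If $\q\mid\fd$, the greatest common divisor is $\Nm\q-1\geq\frac12\Nm\q$, and (a) applies.
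\end{proof}

\section{Growth Results}

We deduce Theorem \ref{thm:main} from the following two results. They are proved in Sections \ref{sec:proof} and \ref{sec:hooley}, independently of the rest of this section.

\begin{theorem}\label{thm:strategy}
There is a constant $c_2\geq1$ with the following property. From any ideal $\fa$ there is a winning strategy under which each position has the form $\fa\fd^{-1}\fn$, where $\fd$ is the product of the tokens of $\fa$ removed so far and
$$\Nm\fn\leq i^*(\fd)^2\,(\log3\Nm\fa)^{c_2\Omega(\fa)}.$$
\end{theorem}

\begin{prop}\label{prop:hooley}
For large $X$, the set $B_1$ has $\gg X/\log X$ members of norm at most $X$, and
\begin{equation}\label{eq:average}
\sum_{\Nm\p\leq X}\log i(\p)\ll\frac{X\log\log X}{\log X}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Since $i^*(\fd)\leq\Nm\fd\leq\Nm\fa$, Theorem \ref{thm:strategy} gives $\Psi(\fa)\leq\Nm(\fa)^2(\log3\Nm\fa)^{c_2\Omega(\fa)}$. Now apply Lemma \ref{lem:game}(b). For $\fa\neq\OK$ the factor $c_1$ is absorbed by enlarging $c_2$, and $\psi(\OK)=1$. In particular $\psi$ is a Euclidean algorithm for $C$.
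\end{proof}

\subsection{Regular ideals}

For a typical ideal, $i^*$ is far smaller than the norm. Results of this kind for orders modulo rational integers are in \cite{Kurlberg,LP}. We need a version that holds at all scales at once.

\begin{defi}
Put $D(\fa)=\Omega(\fa)+\log i^*(\fa)$, and let $z\geq16$. An ideal $\fa$ is \emph{$z$-regular} if $D(\fa_y)\leq(\log y)^{1/3}$ for all $y\geq z$. It is \emph{$z$-rough} if $\fa_z=\OK$.
\end{defi}

Every divisor of a $z$-regular ideal is $z'$-regular for all $z'\geq z$. The $z$-rough ideals have density $\delta_z=\prod_{\Nm\p\leq z}(1-1/\Nm\p)$.

\begin{lemm}\label{lem:regular}
The ideals that are not $z$-regular have upper density $O((\log z)^{-1/4})$. Those among them that are $z$-rough have upper density $O(\delta_z(\log z)^{-1/4})$.
\end{lemm}

\begin{proof}
For distinct primes $\p,\q$ of norm at most $y$ and for $j\geq2$, put
$$g_y(\p)=1+\log i(\p),\qquad g_y(\p^j)=1+\log\Nm\p,$$
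$$g_y(\p\q)=\log\gcd(\Nm\p-1,\Nm\q-1),$$
and let $g_y$ vanish elsewhere. Lemma \ref{lem:index}(a) reduces the estimation of $i^*(\fa_y)$ to the radical of $\fa_y$, where Lemma \ref{lem:index}(b) applies. This gives $D(\fa_y)\leq\sum_{\fd\mid\fa}g_y(\fd)$. We claim that
\begin{equation}\label{eq:g}
\sum_\fd\frac{g_y(\fd)}{\Nm\fd}\ll(\log\log y)^2\qquad(y\geq16).
\end{equation}
For the terms $\fd=\p$, this follows from (\ref{eq:average}) by partial summation. The higher prime powers contribute $O(1)$. The sum of $\log\Nm\p/\Nm\p$ over primes of degree greater than one converges, so the products $\p\q$ involving such a prime contribute $O(\log\log y)$. By the Brun--Titchmarsh inequality, the other products contribute
$$\ll\sum_m\Lambda(m)\Bigg(\sum_{\substack{p\leq y\\ p\equiv1\ (\mathrm{mod}\ m)}}\frac1p\Bigg)^2\ll(\log\log y)^2\sum_m\frac{\Lambda(m)}{\varphi(m)^2}.$$
This proves (\ref{eq:g}).

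Let $y_j=z^{2^j}$ and $G=\sum_{j\geq0}(\log y_j)^{-1/3}g_{y_{j+1}}$. If $\fa$ is not $z$-regular, then $D(\fa_{y_{j+1}})>(\log y_j)^{1/3}$ for some $j$, so $\sum_{\fd\mid\fa}G(\fd)\geq1$. By (\ref{eq:g}), we have $\sum_\fd G(\fd)/\Nm\fd\ll(\log z)^{-1/4}$. The multiples of $\fd$ have density $1/\Nm\fd$, and the $z$-rough ones have density at most $\delta_z/\Nm\fd$. There are $O(x/\Nm\fd)$ multiples of norm at most $x$, uniformly in $\fd$. Both assertions now follow by dominated convergence.
\end{proof}

The next lemma shows that removing a large prime from a regular ideal more than pays for all later replies.

\begin{lemm}\label{lem:stages}
There are constants $\eta>0$ and $z_0>c_1^2$ with the following property. Let $z\geq z_0$, let $\fu$ be $z$-regular, and suppose that $\log\Nm\fs\leq\eta\log z/\log\log z$. Then from $\fs\fu$ there is a winning strategy under which each position has the form $\fu\fd^{-1}\fn$, where $\fd$ is the product of the tokens of $\fu$ removed so far and
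$$\Nm\fn\leq\max(z,\Nm\fd)^{1/2}.$$
In particular $\Psi(\fu)\leq z^{1/2}\Nm\fu$.
\end{lemm}

\begin{proof}
Take $\eta=1/(24c_2)$. We play in stages. A stage has a parameter $v\geq\log z$. It begins at a position $\fu'\fn'$, where $\fu'$ is the product of the remaining tokens of $\fu$ and
\begin{equation}\label{eq:entry}
\log\Nm\fn'\leq\eta v/\log v.
\end{equation}
The first stage has $v=\log z$, $\fu'=\fu$ and $\fn'=\fs$.

Put $y=\exp(v^2)$ and $\fa=\fn'\fu'_y$, and set aside the tokens of $\fu'$ of norm greater than $y$. Regularity gives $D(\fu'_y)\leq v^{2/3}$. For large $z_0$ it follows that
$$\log i^*(\fa)\leq\frac{\eta v}{\log v}+v^{2/3},\qquad
\Omega(\fa)\leq\frac{2\eta v}{\log v}+v^{2/3},\qquad\log3\Nm\fa\leq v^3.$$
As long as the opponent's moduli have no prime factor of norm greater than $y$, we follow the strategy of Theorem \ref{thm:strategy} from $\fa$. During this time, the product $\fn$ of the tokens that do not belong to $\fu$ satisfies
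\begin{equation}\label{eq:during}
\log\Nm\fn\leq\log\Nm\fn'+2\log i^*(\fa)+3c_2\Omega(\fa)\log v\leq v/2,
\end{equation}
again for large $z_0$.

Suppose the opponent names a modulus whose prime factor $\p$ of largest norm has $\Nm\p>y$. Before replying, we begin a new stage with parameter $v'=\log\Nm\p>v^2$. Condition (\ref{eq:entry}) holds for it, because $v/2\leq\sqrt{v'}\leq\eta v'/\log v'$. The pending move is one that the new stage answers. It removes a copy of $\p$, which by (\ref{eq:during}) is a token of $\fu$. So $\log\Nm\fd\geq v'$ from then on.

Thus $e^v\leq\max(z,\Nm\fd)$ after every reply, and (\ref{eq:during}) gives the required bound. Each stage is finite, and each stage after the first removes a token of $\fu$, so the strategy wins. For the last assertion take $\fs=\OK$.
\end{proof}

\begin{lemm}\label{lem:product}
Let $z\geq z_0$, and let $\fu$ be $z$-regular and $z$-rough. Then $\psi(\fu)=\Nm\fu$. If $\log\Psi(\fs)\leq\eta\log z/\log\log z$, then
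$$\psi(\fs\fu)\leq\Psi(\fs)\Nm\fu+c_1\Psi(\fs).$$
\end{lemm}

\begin{proof}
Put $X=\Psi(\fs)$. We show by induction on $k\geq1$ that
\begin{equation}\label{eq:induct}
\psi(\fs'\fu)\leq X\Nm\fu+k-1\qquad\text{for all }\fs'\in W_k(X).
\end{equation}
The norm of $\fs'\fu$ is at most $X\Nm\fu$, so it is enough to answer each move with a position at which $\psi$ is less than the right side.

If the modulus divides $\fs'$, the move is legal at $\fs'$. Then $k\geq2$, and we can reach $\fs''\fu$ with $\fs''\in W_{k-1}(X)$. Otherwise the move removes a token of $\fu$, and we use Lemma \ref{lem:stages} from $\fs'\fu$. After our reply $\Nm\fd>z$, so the new position and all later ones have norm less than $z^{-1/2}\Nm\fu$. By Lemma \ref{lem:game}(b), the new position has $\psi\leq c_1z^{-1/2}\Nm\fu<\Nm\fu$. This proves (\ref{eq:induct}).

The second assertion now follows from Lemma \ref{lem:game}(a). The first is the case $\fs=\fs'=\OK$, $X=k=1$.
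\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
For large fixed $z$, the ideals that are $z$-regular and $z$-rough have lower density at least $\delta_z/2$ by Lemma \ref{lem:regular}. On them $\psi=\Nm$ by Lemma \ref{lem:product}.

Now apply Theorem \ref{thm:strategy} to a prime $\p$. Together with Lemma \ref{lem:game}(b), it shows that every move at $\p$ has a reply at which $\psi\leq c_1i(\p)^2(\log3\Nm\p)^{c_2}$. So $\psi(\p)=\Nm\p$ if $\Nm\p$ is large and $i(\p)\leq\Nm(\p)^{1/3}$. By (\ref{eq:average}), the latter condition fails for $O(x\log\log x/\log^2x)$ primes with $\sqrt x<\Nm\p\leq x$.
\end{proof}

\subsection{The limit law}

To apply Lemma \ref{lem:product}, we need a wide gap between consecutive prime factors of a typical ideal. Gaps of just the required width occur, as Erd\H{o}s found for rational integers \cite{Erdos}. We include the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
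The valuations at finitely many primes are, with respect to density, independent random variables, and $v_\p\geq j$ has probability $\Nm(\p)^{-j}$. The mean of $\log\Nm\fa_y$ is $O(\log y)$. So there is an $A=A(\epsilon)$ such that, for every $y\geq2$, the event $\Nm\fa_y>y^A$ has probability at most $\epsilon$.

Put $A'=2(A+1)/\eta$. Choose $z_1\geq z_0$ large in terms of $\epsilon$, and define
$$\log z_{k+1}=A'\log z_k\log\log z_k\qquad(k\geq1).$$
The numbers $t_k=\log\log z_k$ satisfy $t_{k+1}=t_k+\log(A't_k)\leq2t_k$. Hence
\begin{equation}\label{eq:gap}
(A+1)\log z_k\leq\eta\log z_{k+1}/\log\log z_{k+1}.
\end{equation}
Also $t_k\leq t_1+k\log(A't_k)$, so $t_k\ll_\epsilon k\log(k+1)$.

Let $G_k$ be the event that $\fa$ has no prime factor with norm in $(z_k,z_{k+1}]$. By Mertens' theorem its probability is $\gg1/(A't_k)$, so these probabilities have a divergent sum. Choose $m$ so that the sum $\sigma$ of the first $m$ of them is at least $1/\epsilon$, and put $Z=z_{m+1}$.

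The events $G_k$ are independent. By Chebyshev's inequality, at least $\sigma/2$ of $G_1,\dots,G_m$ occur, except with probability at most $4\epsilon$. Since $G_k$ is independent of $\fa_{z_k}$, the number of $k\leq m$ for which $G_k$ occurs and $\Nm\fa_{z_k}>z_k^A$ has mean at most $\epsilon\sigma$. It is therefore less than $\sigma/2$, except with probability at most $2\epsilon$. Finally, by Lemma \ref{lem:regular}, $\fa$ is $z_1$-regular outside a set of upper density at most $\epsilon$.

Thus, outside a set of upper density at most $7\epsilon$, the ideal $\fa$ is $z_1$-regular and factors as $\fs\fu$, where for some $k\leq m$
$$\fs=\fa_{z_k},\qquad\Nm\fs\leq z_k^A,\qquad\fu\text{ is $z_{k+1}$-rough}.$$
Lemma \ref{lem:stages} gives $\Psi(\fs)\leq z_1^{1/2}\Nm\fs\leq z_k^{A+1}$. By (\ref{eq:gap}), Lemma \ref{lem:product} applies with $z=z_{k+1}$. Using Lemma \ref{lem:game} and $\fs\mid\fa_Z\mid\fa$, we obtain
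$$\rho(\fa_Z)\Nm\fa\leq\psi(\fa)\leq\rho(\fs)\Nm\fa+c_1Z^{A+1}\leq\rho(\fa_Z)\Nm\fa+c_1Z^{A+1}.$$
Replacing $\epsilon$ by $\epsilon/7$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For fixed $Z$, the function $\rho(\fa_Z)$ has a limiting distribution. By part (b), $\psi(\fa)/\Nm\fa$ differs from it by $o(1)$ outside a set of upper density at most $\epsilon$. So the distributions of $\psi/\Nm$ are tight. Also, for bounded uniformly continuous $F$, the upper and lower limits of the averages of $F(\psi/\Nm)$ differ by $O_F(\epsilon)$. As $\epsilon$ is arbitrary, the limiting distribution exists.

Summing over the possible values of $\fa_Z$, with dominated convergence, shows that the number of $\fa$ with $\rho(\fa_Z)\Nm\fa\leq x$ is asymptotic to a constant multiple of $x$. This number and $|\{\fa:\psi(\fa)\leq x\}|$ both count ideals of norm at most $x$, so by (b) they differ by $O(\epsilon x)+o(x)$. Hence $\kappa$ exists, and it is positive by (c).

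The remaining bounds follow from (a). We have $\Omega(\fa)\ll\log\Nm\fa$ always, and $\Omega(\fa)\ll\log\Nm\fa/\log\log3\Nm\fa$ for squarefree $\fa$.
\end{proof}

\section{Hooley's Method and the Gupta--Murty Bound}\label{sec:hooley}

We use Theorem \ref{thm:erh} through two standard estimates, valid for $X\geq2$. The first is that, for a non-trivial ray class character $\chi$ modulo $\fb$,
\begin{equation}\label{eq:char}
\sum_{\Nm\p\leq X}\chi(\p)\ll\sqrt X\log(X\Nm\fb).
\end{equation}
Here the $L$-function of the primitive character inducing $\chi$ is a factor of the zeta function of the ray class field, and (\ref{eq:char}) follows from \cite[Theorem 5.15]{IK} by partial summation. The second \cite[Th\'eor\`eme 4]{Serre} is that, for a finite Galois extension $F/K$ with absolute discriminant $d_F$, the number of primes of $K$ of norm at most $X$ that split completely in $F$ is
\begin{equation}\label{eq:cheb}
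\frac{\mathrm{Li}(X)}{[F:K]}+O\left(\sqrt X\left(\log X+\frac{\log|d_F|}{[F:K]}\right)\right).
\end{equation}

Fix a member $\theta$ of a system of fundamental units, and let $j(\p)$ be the index of $\langle\theta\rangle$ in $(\OK/\p)^\times$. Then $i(\p)\mid j(\p)$. A prime modulo which $\theta$ has order at most $T$ divides $\prod_{k\leq T}(\theta^k-1)$, whose norm is $\exp(O(T^2))$. This gives the rank one case of the Gupta--Murty bound \cite{GuptaMurty}:
\begin{equation}\label{eq:gm}
|\{\p:\theta\text{ has order at most }T\text{ modulo }\p\}|\ll T^2.
\end{equation}

Proposition \ref{prop:hooley} is an application of Hooley's method \cite{Hooley}. The density statement is essentially due to Lenstra \cite{LenstraArtin}, and for the analogue of (\ref{eq:average}) over $\Q$ see \cite{Pappalardi}.

\begin{proof}[Proof of Proposition \ref{prop:hooley}]
Put $D_1=\sqrt X/\log^3X$ and $D_2=\sqrt X\log^3X$. Among the primes of norm at most $X$, discard those of degree greater than one and those with $j(\p)>D_2$. By (\ref{eq:gm}) there are $O(X/\log^6X)$ of them, which is negligible for both assertions. For a prime power $m$, let $\pi_m$ be the number of remaining primes with $m\mid j(\p)$.

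Such primes split completely in $K_m=K(\zeta_m,\theta^{1/m})$. By Kummer theory $[K_m:K]\gg m\varphi(m)$. Since $K_m/K$ is unramified outside $m$, its root discriminant is $m^{O(1)}$. Using (\ref{eq:cheb}) in the first range below, and the Brun--Titchmarsh inequality for $\Nm\p\equiv1\pmod m$ in the second, we get
$$\pi_m\ll\begin{cases}\dfrac{X}{m\varphi(m)\log X}+\sqrt X\log X,&m\leq D_1,\\[2ex]
\dfrac{X}{\varphi(m)\log X},&D_1<m\leq D_2.\end{cases}$$
Since $\sum_{D_1<m\leq D_2}\Lambda(m)/\varphi(m)\ll\log\log X$, summing $\Lambda(m)\pi_m$ proves (\ref{eq:average}). Summing $\pi_\ell$ over primes $\ell>z$ shows that the number of $\p$ of norm at most $X$ for which $j(\p)$ has a prime factor greater than $z$ is
\begin{equation}\label{eq:tail}
\ll\frac{X}{z\log X}+\frac{X\log\log X}{\log^2X}.
\end{equation}

Let $H$ be the Hilbert class field. Let $\Sigma$ be the set of $\sigma\in\Gal(\overline K/K)$ that restrict to the Artin symbol of $[C]$ on $H$ and are non-trivial on $K_\ell$ for every prime $\ell$. We claim that $\Sigma$ has positive Haar measure. Granting this, Chebotarev's theorem shows that for each fixed $z$ the primes in $[C]$ for which $j(\p)$ has no prime factor up to $z$ have density at least that measure. Taking $z$ large in (\ref{eq:tail}) then leaves $\gg X/\log X$ primes in $[C]$ with $j(\p)=1$, and these lie in $B_1$.

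To prove the claim, note that $\theta$ is not an $\ell$th power in $K$ for any $\ell$. For the finitely many $\ell$ with $\zeta_\ell\in K$, the extension $K_\ell/K$ is cyclic of degree $\ell$. If $K_\ell\subseteq H$, the Artin symbol of $[C]$ is non-trivial on $K_\ell$ because it generates $\Gal(H/K)$. Otherwise $K_\ell\cap H=K$. Working in one Sylow subgroup at a time, we find a non-empty open set of $\tau\in\Gal(K^{\mathrm{ab}}/K)$ that meet the conditions on $H$ and on these $K_\ell$.

If $\zeta_\ell\notin K$, then $K(\theta^{1/\ell})$ is not normal over $K$, so $K^{\mathrm{ab}}(\theta^{1/\ell})$ has degree $\ell$ over $K^{\mathrm{ab}}$. These degrees are pairwise coprime. A random extension of $\tau$ therefore lies in $\Sigma$ with probability at least $\prod(1-1/\ell)$, the product being over the $\ell$ for which $\tau$ fixes $\zeta_\ell$. The sum of $1/\ell$ over these $\ell$ has integral at most $\sum_\ell[K:\Q]/(\ell(\ell-1))<\infty$ with respect to $\tau$. So the product is positive for almost all $\tau$, and the claim follows.
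\end{proof}

\section{The Large Sieve and Prime Remainders}

In this section we run the argument of Harper \cite{Harper} and Graves \cite{Graves}, keeping track of the sizes of the primes.

\begin{theorem}[The large sieve \cite{Huxley}]\label{thm:sieve}
Let $\cA$ be a non-empty set of integers of $K$ whose conjugates all have absolute value at most $X^{1/[K:\Q]}$. If $\cA$ misses $\omega(\p)$ residue classes modulo $\p$, then
$$\sum_{\Nm\p\leq Q}\frac{\omega(\p)}{\Nm\p}\ll\frac{X+Q^2}{|\cA|}.$$
\end{theorem}

\begin{defi}
Let $B_2$ be the set of primes $\p\in[C]^2$ such that every ray class modulo $\p$ inside $[C]$ contains a member of $B_1$ of norm at most $4\Nm(\p)^2$. The \emph{level} of a prime $\p$ is $1$ if $\p\in B_1$, and $2$ if $\p\in B_2\setminus B_1$. Otherwise it is the integer $\lambda$ with $3\leq\lambda\leq h+2$ and $\p\in[C]^\lambda$. The ideal $\OK$ has level $0$.
\end{defi}

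\begin{lemm}\label{lem:b2}
At most $O(Q^{2/3}\log Q)$ primes in $[C]^2$ of norm at most $Q$ lie outside $B_2$.
\end{lemm}

\begin{proof}
It is enough to count those with $Q/2<\Nm\p\leq Q$, for large $Q$. Fix $\fc\in[C]^{-1}$. For each $\q\in B_1$ of norm at most $Q^2$, choose a generator of $\q\fc$. By the unit theorem, we may take its conjugates to be $O(Q^{2/[K:\Q]})$. By Proposition \ref{prop:hooley}, the set $\cA$ of these generators has $\gg Q^2/\log Q$ elements.

Let $\p\nmid\fc$ be one of the primes to be counted. Some ray class modulo $\p$ inside $[C]$ contains none of these $\q$. Take $\fr$ in that class and write $\fr\fc=(\beta)$. Then $\cA$ misses the residue class of $u\beta$ for every unit $u$, so $\omega(\p)\geq f(\p)$. By (\ref{eq:gm}), only $O(Q^{2/3})$ primes have $f(\p)\leq Q^{1/3}$. Each of the others contributes at least $Q^{-2/3}$ to the sum in Theorem \ref{thm:sieve}, which is $O(\log Q)$.
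\end{proof}

\begin{lemm}\label{lem:single}
There is a constant $c_3\geq1$ such that the following hold for every move, with modulus $\fb$ and class $\cR$.
\begin{enumerate}[(a)]
\item The class $\cR$ contains a prime of norm at most $(i(\fb)\log3\Nm\fb)^{c_3}$.
\item If $\fb$ is prime, then $\cR$ contains an ideal, either a prime or $\OK$, of lower level than $\fb$ and of norm at most $\Nm(\fb)^{c_3}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $Y=i(\fb)\log3\Nm\fb$, so that $Y\geq\log6>1$, and put $X=Y^c$. By (\ref{eq:char}), the number of primes in $\cR$ of norm at most $X$ is
$$\frac{|\{\p:\Nm\p\leq X\}|}{h\,i(\fb)}+O\big(\sqrt X(\log X+Y)\big).$$
For a large constant $c$ this exceeds the bound $O(X^{2/3}\log X)$ of Lemma \ref{lem:b2}. So $\cR$ contains a prime $\q$ of norm at most $X$ that belongs to $B_2$ if it lies in $[C]^2$. This proves (a).

Let $\fb$ be a prime of level $\lambda$, so that $\cR$ lies in $[C]^{\lambda-1}$. If $\lambda\geq3$, then $\q$ has level at most $\lambda-1$, and $X\leq\Nm(\fb)^{2c}$. If $\lambda=2$, we use the definition of $B_2$. If $\lambda=1$, then $i(\fb)=1$, so there is only one ray class of principal ideals modulo $\fb$, and $\OK\in\cR$.
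\end{proof}

\section{Remainders with Three Prime Factors}

We want remainders whose prime factors $\q$ have small $i(\q)$, and for which the numbers $\Nm\q-1$ are nearly coprime. Most primes are suitable, but Hooley's method does not show this within a single ray class, because its Brun--Titchmarsh step does not see the class. We therefore use two primes, each free to lie in any class. A third, very small, prime makes the other two behave independently. This last step uses the expansion property of small primes in ray class groups, as in \cite{JMV}.

\begin{lemm}\label{lem:triple}
There are constants $c_4\geq1$ and $L_0$ with the following property. Let $\fb\mid\fs$, let $\cR$ be a ray class modulo $\fb$, and let $L\geq\max(L_0,\log\Nm\fs)$. Then $\cR$ contains a product $\q_1\q_2\q_3$ of norm at most $i(\fb)^2L^{24}$ such that, for $j=1,2,3$,
$$i(\fd\q_j)\leq L^{c_4}\,i(\fd)\qquad\text{whenever }\ \fd\ \Big|\ \fs\prod_{k<j}\q_k.$$
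\end{lemm}

\begin{proof}
Put $R=h\,i(\fb)$ and $X=i(\fb)L^8$, so that $\log X\leq2L$. Let $\cP$ and $\cQ$ be the sets of primes of degree one, not dividing $\fs$, of norm at most $X$ and at most $L^8$ respectively. Since $\fs$ has $O(L)$ prime factors, we have $P:=|\cP|\asymp X/\log X$ and $|\cQ|\asymp L^8/\log L$. For each non-trivial character $\chi$ modulo $\fb$, (\ref{eq:char}) gives
$$\sum_{\q\in\cP}\chi(\q)\ll\sqrt XL,\qquad\sum_{\q\in\cQ}\chi(\q)\ll L^5\ll|\cQ|L^{-2}.$$

For $\cA\subseteq\cP$, let $E(\cA)$ be the number of ordered pairs in $\cA^2$ whose members lie in the same ray class. Let $T(\cA)$ be the number of triples in $\cA\times\cA\times\cQ$ with product in $\cR$. By orthogonality $E(\cA)=R^{-1}\sum_\chi|\sum_{\q\in\cA}\chi(\q)|^2$. Since $P^2/R\gg XL^6$, it follows that
\begin{equation}\label{eq:energy}
E(\cA)\leq E(\cP)=P^2/R+O(XL^2)\ll P^2/R.
\end{equation}
Expanding $T(\cA)$ in characters, and using the bound for $\cQ$, gives
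\begin{equation}\label{eq:mixing}
T(\cA)=\frac{|\cA|^2|\cQ|}{R}+O\big(|\cQ|L^{-2}E(\cA)\big).
\end{equation}

For a prime power $m$, let $\cP_m$ be the set of $\q\in\cP$ with $m\mid\Nm\q-1$. The Brun--Titchmarsh inequality gives $|\cP_m|\ll P/m$ for $m\leq\sqrt X$, and $|\cP_m|\ll X/m$ always holds. In particular $|\cP_m|\ll P/L$ for $m>L$. As $\sum_{m\mid\varphi(\fs)}\Lambda(m)\leq L$, splitting the sum at $m=L$ yields
$$\sum_{\q\in\cP}\log\gcd(\Nm\q-1,\varphi(\fs))=\sum_{m\mid\varphi(\fs)}\Lambda(m)|\cP_m|\ll P\log L.$$
By (\ref{eq:average}) we also have $\sum_{\q\in\cP}\log i(\q)\ll P\log L$. So for a suitable constant $c$ the set
$$\cG=\{\q\in\cP:\ i(\q)\gcd(\Nm\q-1,\varphi(\fs))\leq L^c\}$$
has at least $P/2$ elements. By (\ref{eq:energy}) and (\ref{eq:mixing}), $T(\cG)\gg P^2|\cQ|/R$ when $L_0$ is large.

Next we sum $\log\gcd(\Nm\q_1-1,\Nm\q_2-1)$ over all the triples counted by $T(\cP)$. By (\ref{eq:mixing}), the result is
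$$\sum_m\Lambda(m)T(\cP_m)\ll\frac{|\cQ|}{R}\sum_m\Lambda(m)|\cP_m|^2+\frac{|\cQ|}{L^2}\sum_m\Lambda(m)E(\cP_m).$$
The first sum on the right is $\ll P^2+X^{3/2}\ll P^2$. In the second, each pair counted by $E(\cP)$ contributes at most $\log X\leq2L$. By (\ref{eq:energy}), the total is $\ll P^2|\cQ|/R\ll T(\cG)$. Hence some triple counted by $T(\cG)$ has
$$\gcd(\Nm\q_1-1,\Nm\q_2-1)\ll1.$$

The product of this triple has norm at most $X^2L^8=i(\fb)^2L^{24}$. For $j=1$ the required inequality follows from Lemma \ref{lem:index}(b), since $\varphi(\fd)\mid\varphi(\fs)$. For $j=2$ it follows in the same way, since $\varphi(\fd)$ divides $\varphi(\fs\q_1)=\varphi(\fs)(\Nm\q_1-1)$. For $j=3$ it follows from Lemma \ref{lem:index}(a) and $\Nm\q_3\leq L^8$.
\end{proof}

\section{Proof of Theorem \ref{thm:strategy}}\label{sec:proof}

\begin{proof}
Let $k=\Omega(\fa)\geq1$, and put $L=\max(L_1,(\log\Nm\fa)^2)$, where the constant $L_1\geq\max(L_0,2)$ will be chosen at the end. In the estimates below we assume that all positions so far have $\log\Nm\leq L$, and we show that the next one does too.

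\medskip\noindent\emph{The strategy.} Each token will be \emph{original}, \emph{fresh} or \emph{small}, and will have a positive integer \emph{mass}. The tokens of $\fa$ are original and have mass $4$. Suppose that the opponent removes tokens with product $\fb$ and total mass $\mu$.
\begin{enumerate}[(1)]
\item If $\mu\geq4$, we reply with the product given by Lemma \ref{lem:triple}, taking $\fs$ to be the current position. The three new tokens are fresh, have mass $1$, and are regarded as created in the order $\q_1,\q_2,\q_3$.
\item If $\mu\leq3$ and the opponent has removed either several tokens or one fresh token, we reply with the prime given by Lemma \ref{lem:single}(a). The new token is small and has mass $\mu$.
\item If the opponent has removed just one small token, we reply with the ideal given by Lemma \ref{lem:single}(b). The new token, if there is one, is small and has mass $\mu$.
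\end{enumerate}
Small tokens have mass at most $3$, so exactly one rule applies to each move. Original tokens are removed only under rule (1).

Consider the quadruple formed by the total mass, the number of tokens, the number of fresh tokens, and the sum of the levels of the tokens. Each rule lowers it in the lexicographic order. So every play is finite.

\medskip\noindent\emph{The index of a modulus.} Define the \emph{cost} of a fresh token to be $L^{c_4}$, and that of a small token to be its norm. Let $\fb$ be a product of tokens that are present at the same time, and let $\fb'$ be the product of the original ones among them. Then
\begin{equation}\label{eq:cost}
i(\fb)\leq i(\fb')\cdot(\text{the product of the costs of the other tokens in }\fb).
\end{equation}
To see this, multiply $\fb'$ by the other tokens in their order of creation. For a small token use Lemma \ref{lem:index}(a). For a fresh token, all the earlier tokens of $\fb$ were present when it was created, so Lemma \ref{lem:triple} applies.

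\medskip\noindent\emph{The small tokens.} Give fresh tokens depth $0$. Give a small token depth one more than the greatest depth of the tokens that it replaces. Follow a line of descent from a fresh token to a small one through rules (2) and (3). Every use of rule (2) after the first raises the mass, so there are at most three uses. Rule (3) lowers the level, so it is used at most $h+1$ times in succession. Hence all depths are at most $3(h+2)$.

We claim that a token of depth $t$ has cost at most $L^{\gamma_t}$, where $\gamma_t=c_4(5c_3)^t$. This holds for $t=0$. If a token of depth $t+1$ is made by rule (2), then $i(\fb)\leq L^{3\gamma_t}$ by (\ref{eq:cost}), and $\log3\Nm\fb\leq L^2$. So its norm is at most $L^{c_3(3\gamma_t+2)}\leq L^{\gamma_{t+1}}$. If it is made by rule (3), its norm is at most $L^{c_3\gamma_t}$. This proves the claim. Thus all costs are at most $L^{c_5}$, where $c_5=\gamma_{3(h+2)}$.

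The total mass never exceeds $4k$. So the product of the small tokens present at any time has norm at most $L^{4c_5k}$.

\medskip\noindent\emph{The fresh tokens.} A move under rule (1) removes at most $\mu$ tokens. By (\ref{eq:cost}) and Lemma \ref{lem:triple}, our reply has norm at most
$$i(\fb')^2L^{2c_5\mu+24}\leq i(\fb')^2L^{(2c_5+6)\mu}.$$
This move lowers the total mass by $\mu-3\geq\mu/4$, so the sum of $\mu$ over all such moves is at most $16k$. The ideals $\fb'$ from these moves form a factorization of $\fd$. Hence the product of all the fresh tokens created so far has norm at most $i^*(\fd)^2L^{16(2c_5+6)k}$.

\medskip\noindent\emph{Conclusion.} Combining the two bounds, we get
$$\Nm\fn\leq i^*(\fd)^2L^{c_6k},\qquad c_6=36c_5+96,$$
and $c_6$ does not depend on $L_1$. We have $i^*(\fd)\leq\Nm\fd\leq\Nm\fa$ and $k\leq2\log\Nm\fa\leq2\sqrt L$. Therefore the new position satisfies
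$$\log\Nm(\fa\fd^{-1}\fn)\leq2\sqrt L+2c_6\sqrt L\log L\leq L,$$
provided that $L_1$ is large enough. This completes the induction. Finally $L\leq(\log3\Nm\fa)^{O(1)}$, which gives the theorem.
\end{proof}

\end{document}
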